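\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Tri-canonical Maps in Positive Characteristic]
{Tri-canonical Maps of Varieties of Maximal Albanese Dimension in
Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $|3K_X|$, and each of its twists by $\mathrm{Pic}^0(X)$,
is birational for every smooth projective variety $X$ of general type
in positive characteristic whose Albanese map is generically finite
and separable. The number $3$ is optimal.
\end{abstract}

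\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of general type and of maximal
Albanese dimension over an algebraically closed field $k$. One would
like to know for which $m$ the linear series $|mK_X|$ is birational.
For $\text{char}\;k=0$, it is shown in \cite{CH} that $m=3$ works when
$\chi(\omega_X)>0$, and \cite{JLT} removes this condition. For
$\text{char}\;k>0$, \cite{YZ} obtains $m=4$ when the Albanese map is
separable and leaves the case $m=3$ open. Without separability,
\cite{LZ} obtains $m=6$.

We settle the case left open in \cite{YZ}.

\begin{theorem}
(See Theorem \ref{main}) Let $X$ be a smooth projective variety of
general type in characteristic $p>0$ whose Albanese map is generically
finite and separable onto its image. Then $|mK_X+Q|$ induces a
birational map for every $m\geqslant 3$ and every
$Q\in\mathrm{Pic}^0(X)$.
\end{theorem}

Products of curves of genus two show that $3$ cannot be lowered, in any
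dimension or characteristic. The theorem allows $p=2$, wild
ramification and supersingular Albanese varieties, and the proof also
applies to normal varieties. We have not been able to remove the
separability hypothesis.

As in \cite{CH}, we multiply twisted canonical forms. The main
difficulty is that $|K_X+P|$ may be empty for general $P$, as it is for
the threefolds of \cite{EL}. Following the idea of \cite{JLT}, we
therefore fiber $X$ over quotients of its Albanese variety. In
characteristic zero the fibrations come from Hodge theory (see also
\cite{CJ}). Here we read them off from the monodromy of the Albanese
map, and we find twisted forms on them by counting points over finite
fields (Theorem \ref{count}). This step is an analogue of a theorem of
\cite{EL}. Related analogues appear in \cite{W}, for abelian varieties
without supersingular factors, and in \cite{B}, for weakly ordinary
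varieties. Artin-Schreier covers then give forms with poles on a
relative ramification divisor, for \emph{every} twist (Theorem
\ref{log} and Proposition \ref{function}). The product of one such form
with two forms of the first kind is tri-canonical. We extend these
products from the fibers to $X$ by the trace of Frobenius, one
fibration at a time.

\section{Trace Maps}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and
$q=p^e$. Extending $k$ does not affect our results, so we take $k$
uncountable unless stated otherwise. Let $X$ be a normal projective
variety of dimension $n$. Divisors are Weil divisors, and $H^0(X,D)$ is
a subspace of $k(X)$. A choice of $K_X$ identifies rational $n$-forms
with functions. Let $\Tr^e$ be the $e$-th iterate of the trace of
Frobenius (the Cartier operator) on rational $n$-forms. It is
surjective, satisfies $\Tr^e(g^q\sigma)=g\Tr^e(\sigma)$, commutes with
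pull-back by finite separable maps, and sends $\OO_X(K_X+qD)$ to
$\OO_X(K_X+D)$.

Let $a:X\to A$ be a morphism to an abelian variety. For $P\in\hat A$,
we also write $P$ for a divisor in this class whose support does not
contain $a(X)$, and for its pull-back. Given $D\geqslant0$, we call
$(X,D)$ \textbf{generically nilpotent} if, for some $e$, the map
$$\Tr^e:H^0(X,K_X+D+qP)\to H^0(X,K_X+D+P)$$
is zero for general $P\in\hat A$. This depends only on the support of
$D$. The map is dual to the Frobenius map
$H^n(X,-D-P)\to H^n(X,-D-qP)$, and it vanishes on a constructible set
of $P$. Thus, if $(X,D)$ is not generically nilpotent, then for each $e$
the map is nonzero for general $P$, and at the generic point of
$\hat A$.

\begin{lemma}\label{pcover}
Let $\pi:X'\to X$ be a finite Galois cover of degree $p$, with $X'$
normal, which is \'etale outside $D$. If $(X,D)$ is generically
nilpotent, then so is $(X',\pi^*D)$.
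\end{lemma}

\begin{proof}
Let $g$ generate the Galois group. The invariant sections of
$K_{X'}+\pi^*D+P$ are sections of $K_X+mD+P$ for a fixed $m$. So some
$\Tr^e$ kills the invariant sections of a general twist. Hence
$(g-1)^j\sigma=0$ implies $(g-1)^{j-1}\Tr^e(\sigma)=0$. Since
$(g-1)^p=0$, the map $\Tr^{pe}$ kills all sections of a general twist.
\end{proof}

A dominant rational map $f:X\dashrightarrow Y$ of normal projective
varieties is called a \textbf{fibration} if $k(X)/k(Y)$ is separable,
$k(Y)$ is algebraically closed in $k(X)$, and each prime divisor of $X$
dominates $Y$ or a prime divisor of $Y$. The last condition can be
achieved by blowing up $Y$. Indeed, it fails for only finitely many
divisors, and a divisorial valuation restricts to a trivial or
divisorial one. It allows us to pull back Weil divisors, and we put
$K_{X/Y}=K_X-f^*K_Y$.

For divisors $D$ on $X$ and $H$ on $Y$, let $H^0_q(X,D;H)$ be the space
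of global sections of the reflexive sheaf on $X$ that agrees with
$\OO_X(D)\otimes f^*F^e_*\OO_Y(H)$ in codimension one. Concretely, it
consists of the elements of the field $k(X)\otimes_{k(Y)}k(Y)^{1/q}$
which lie in
$$\OO_X(D)_u\otimes_{\OO_{Y,f(u)}}\OO_Y(H)_{f(u)}^{1/q}$$
for every codimension one point $u$ of $X$. Define a $k(X)$-linear map
$\tau$ from this field to $k(X)$ by
$\tau(\lambda^{1/q})=\Tr^e_Y(\lambda)$ for $\lambda\in k(Y)$.

\begin{lemma}\label{relative}
Let $f:X\dashrightarrow Y$ be a fibration.
\begin{enumerate}
\item We have
$H^0_q(X,D;H)\cdot H^0_q(X,D';H')\subseteq H^0_q(X,D+D';H+H')$ and
$H^0(Y,H)^{1/q}\subseteq H^0_q(X,0;H)$. If $w\in H^0_q(X,D;H)$, then
$w^q\in H^0(X,qD+f^*H)$.
\item The map $\tau$ sends $H^0_q(X,D;K_Y+qH)$ to
$H^0(X,D+f^*(K_Y+H))$.
\item Suppose that $D,H\geqslant0$ and that $(X,D+f^*H)$ is not
generically nilpotent. Then $H^0_q(X,K_{X/Y}+D+P;K_Y+H)\neq0$ for all
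$q$ and all $P\in\hat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definitions. In (3), we may assume by
semicontinuity that $P$ is general. Choose
$\sigma\in H^0(X,K_X+D+f^*H+qP)$ with $\Tr^e_X(\sigma)\neq0$. There is
a unique $w\in k(X)\otimes_{k(Y)}k(Y)^{1/q}$ such that
\begin{equation}\label{adjoint}
\tau(\lambda^{1/q}w)=\Tr^e_X(\lambda\sigma)\quad\text{for all }
\lambda\in k(Y),
\end{equation}
and $w\neq0$. If $\lambda\in\OO_Y(-H)_{f(u)}$, the right side lies in
$\OO_X(K_X+D+P)_u$. Since $Y$ is smooth at $f(u)$, the trace pairing
$$F^e_*\OO_Y(-H)\otimes F^e_*\OO_Y(K_Y+H)\to\OO_Y(K_Y)$$
is perfect there. Hence $w$ lies in the required space.
\end{proof}

\begin{remark}\label{cartier}
Let $C$ be the Cartier operator of the generic fiber of $f$ over the
perfect closure of $k(Y)$. Expanding $\sigma$ in a $p$-basis of $k(X)$
that contains one of $k(Y)$ shows that the element $w$ in
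(\ref{adjoint}) is $C^e(\sigma)$.
\end{remark}

\section{Fourier-Mukai Transform}

We need three facts about families of twists. We write $\mathcal P$ for
the Poincar\'e bundle.

\begin{proposition}\label{cgg}
Let $Z$ be a subvariety of an abelian variety $B$, let $\Theta$ be an
ample divisor whose support does not contain $Z$, and let
$U\subseteq\hat B$ be a dense open set. The restrictions to $Z$ of the
spaces $H^0(B,\Theta-qP)$, $P\in U$, span $k(Z)$ over $k(Z)^q$.
\end{proposition}

\begin{proof}
No twist of $\mathcal F=F^e_*\OO_B(\Theta)$ by $\hat B$ has higher
cohomology. By \cite[2.1]{H} (see also \cite{PP}), any surjection
$\mathcal F\to k(b)$ is then nonzero on
$H^0(B,\mathcal F\otimes P^{-1})$ for general $P$. So these sections,
for $P\in U$, generate $\mathcal F$. Now restrict to the generic point
of $Z$.
\end{proof}

\begin{proposition}\label{ratio}
Let $k\subseteq L\subseteq L'$ be fields, $z\in B(L')$, and $s$ a
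nonzero rational section of $\mathcal P_z$ on $\hat B_{L'}$. Suppose
that
$$\frac{s(P_1)s(P_2)}{s(P_3)s(P_4)}\in L$$
whenever $P_1+P_2=P_3+P_4$ and the $P_j$ lie in a fixed dense open
subset of $\hat B(k)$. Then $z\in B(L)$, and $s$ is an $L'$-multiple of
a rational section defined over $L$.
\end{proposition}

\begin{proof}
The quotient is a rational function on
$\{P_1+P_2=P_3+P_4\}\cong\hat B^3$. It takes values in $L$ on a dense
set of $k$-points, so it is defined over $L$. Its divisor is
$(p_1^*+p_2^*-p_3^*-p_4^*)\dv(s)$, and the part not dominating the first
factor is $p_1^*\dv(s)$. Hence $\dv(s)$ is defined over $L$. Its class
in $\mathrm{Pic}^0(\hat B)=B$ is $z$, and both assertions follow.
\end{proof}

The Frobenius structure on the Fourier-Mukai transform used below, and
the idea of applying \cite{PR} to its support, come from \cite{HP}. We
need the following case of \cite[3.1]{PR}: if an abelian variety has no
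supersingular factor, and multiplication by $p^j$, $j>0$, maps a closed
subset onto itself, then this subset is a finite union of translates of
abelian subvarieties.

\begin{proposition}\label{locus}
Let $k=\overline{\mathbb F}_p$ and let $(X,0)$ be generically
nilpotent. There are integers $e,N>0$ and nonzero abelian subvarieties
$A_1,\dots,A_l\subseteq A$ such that $F^e:H^n(X,P)\to H^n(X,qP)$ is
zero whenever $NP|_{A_j}\neq0$ for all $j$.
\end{proposition}

\begin{proof}
Choose a field of definition $\mathbb F_{q_0}$. Let $\Phi$ be the
Frobenius endomorphism and $\hat\Phi$ the dual isogeny of $\hat A$. The
sheaf $\Lambda=R^np_{\hat A,*}(a\times1)^*\mathcal P$ has fibers
$H^n(X,P)$. Pull-back by $\Phi^m$ gives maps
$\phi_m:\Lambda\to\hat\Phi^{m*}\Lambda$ with
$$\phi_{m+1}=\hat\Phi^{m*}\phi_1\circ\phi_m
=\hat\Phi^*\phi_m\circ\phi_1.$$
The kernels stabilize, so the scheme-theoretic support $\Sigma$ of
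$\operatorname{im}\phi_m$ is independent of $m\gg0$. We have
$\hat\Phi(\Sigma)\subseteq\Sigma$ as sets, and $\Sigma\neq\hat A$ by
hypothesis.

Let $S$ be the largest supersingular abelian subvariety of $\hat A$.
The group schemes $S_m=S\cap\ker\hat\Phi^m$ are infinitesimal and
exhaust the formal group of $S$. Let $m\gg0$ and suppose that $\phi_m$
is nonzero on the fiber at $P$. Pulling back a suitable map
$\Lambda\to k(\hat\Phi^mP)$ gives a map
$\operatorname{im}\phi_m\to\OO_{P+\ker\hat\Phi^m}$ which is surjective
at $P$. Hence $P+S_m\subseteq\Sigma$. The closed sets
$\{P:P+S_m\subseteq\Sigma\}$ decrease, so for $m\gg0$ they equal their
intersection $\Sigma'=\{P:P+S\subseteq\Sigma\}$. Thus a single $\phi_m$
vanishes on every fiber outside $\Sigma'$.

The set $\Sigma'$ is stable under $\hat\Phi$ and defined over
$\mathbb F_{q_0}$, so $q_0\Sigma'\subseteq\Sigma'$. Apply \cite{PR} to
the image of $q_0^j\Sigma'$ in $\hat A/S$ for $j\gg0$. It follows that
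$\Sigma'$ lies in finitely many translates of proper abelian
subvarieties $\mathrm{Pic}^0(A/A_j)$. All points of $\hat A(k)$ are
torsion, so a suitable $N$ exists.
\end{proof}

\section{Non-vanishing Theorems}

Suppose that $a:X\to A$ is generically finite onto its image $Z$. Let
$\Pi$ be the absolute Galois group of $k(Z)$, and let $\Pi_X$ be the
subgroup fixing the separable closure of $k(Z)$ in $k(X)$. The
irreducible summands $\rho$ of the complex representation
$\Ind_{\Pi_X}^\Pi1$ are called the \textbf{constituents} of $X$. Let
$Z_\rho$ be the largest open subset of the smooth locus of $Z$ over
which $\rho$ is unramified. Let $G_\rho$ be the largest abelian
subvariety with $Z_\rho+G_\rho=Z_\rho$.

\begin{theorem}\label{count}
If $G_\rho=0$ for some constituent $\rho$, then $(X,0)$ is not
generically nilpotent.
\end{theorem}

We will use Weissauer's vanishing theorem \cite{We} (see \cite{KW} for
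the form of the exceptional set). It states that, for a perverse
$\overline{\mathbb Q}_\ell$-sheaf $\mathcal K$ on an abelian variety
$A$, both defined over a finite field, the geometric cohomology
$H^j(A,\mathcal K\otimes L_\chi)$ vanishes for all $j\neq0$ and all
characters $\chi$ of $\pi_1(A)$ outside finitely many sets
$\{\chi:\chi|_{\pi_1(G)}=\chi_0\}$. Here the $G$ are nonzero abelian
subvarieties.

\begin{proof}
The case $n=0$ is trivial. Suppose that $n>0$ and that $(X,0)$ is
generically nilpotent.

\vspace{0.3cm}\emph{Step 1.} We reduce to the case where
$k=\overline{\mathbb F}_p$ and $X=X'/\Gamma$, with $X'$ smooth and
projective and $\Gamma$ finite.

By \cite[7.3, 7.4]{dJ}, there is a purely inseparable alteration
$\pi:X'/\Gamma\to X$ of this form. It does not change the constituents.
The trace of $\pi$ on forms preserves regularity and commutes with
$\Tr$, and a power of $\Tr_{X'/\Gamma}$ factors through it. So
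$(X'/\Gamma,0)$ is generically nilpotent, and we replace $X$ by
$X'/\Gamma$.

Now spread out over a finitely generated
$\overline{\mathbb F}_p$-algebra and specialize at a general closed
point. This preserves the quotient, the Galois group of the cover, the
set $Z_\rho$, and the finiteness of its stabilizer. It also preserves
generic nilpotence, which is the vanishing of a map of top direct images
over a dense open subset of $\hat A$.

\vspace{0.3cm}\emph{Step 2.} We choose some translations.

By the decomposition theorem \cite{BBD}, the direct image of
$\overline{\mathbb Q}_\ell[n]$ under $X'\to A$ is a sum
$\bigoplus\mathcal K_j[-j]$, with $\mathcal K_j$ perverse. For $j\neq0$,
the support of $\mathcal K_j$ is a proper closed subset of $Z$. Take
$e,N,A_1,\dots,A_l$ from Proposition \ref{locus}. Call a character
$\chi$ of $\pi_1(A)$ of finite order \emph{good} if its prime-to-$p$
part $\chi'$ satisfies $\chi'^N|_{\pi_1(A_j)}\neq1$ for all $j$. After
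enlarging the list of the $A_j$ and replacing $N$ by a multiple,
Weissauer's vanishing holds for all $\mathcal K_j$ and all good $\chi$.

Since $G_\rho=0$, only finitely many $b\in A(k)$ satisfy
$Z_\rho+b=Z_{\rho'}$ for some constituent $\rho'$. Choose
$b_j\in A_j(k)$ of distinct prime orders, dividing neither $Np$ nor the
order of any such $b$. Put $b_I=\sum_{j\in I}b_j$. Then
\begin{equation}\label{move}
Z_\rho+b_I\neq Z_{\rho'}\quad\text{for all }I\neq\emptyset
\text{ and all constituents }\rho'.
\end{equation}
Fix a large finite field $\mathbb F_{q_0}$ over which all these data
are defined, and put $k_m=\mathbb F_{q_0^m}$. We only use $m$ prime to
$p$. For such $m$, the $p$-part of $|A(k_m)|=\prod(1-\alpha_j^m)$ is at
most a constant $c$, since roots of unity of order prime to $p$ have
distinct reductions. Put $\delta=1/(ec+1)$. Identify
$\overline{\mathbb Q}_\ell$, $\overline{\mathbb Q}_p$ and $\mathbb C$,
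and normalize the $p$-adic valuation by $v(q_0)=1$.

\vspace{0.3cm}\emph{Step 3.} View characters of $A(k_m)$ as characters
of $\pi_1(A)$ by the Lang isogeny. We show that
\begin{equation}\label{slope}
v\Big(\sum_{x\in X(k_m)}\chi(a(x))\Big)\geqslant\delta m
\quad\text{for every good }\chi.
\end{equation}

Let $X_m$ and $X'_m$ be the pull-backs of $X$ and $X'$ by the Lang
isogeny. Up to replacing $\chi$ by $\chi^{-1}$, the sum is the
alternating trace of the Frobenius of $k_m$ on the $\Gamma$-invariant
$\chi$-eigenspaces in $H^i(X'_m,\overline{\mathbb Q}_\ell)$. We bound
the eigenvalues.

For $i\neq n$, the eigenspace comes from $\mathcal K_{i-n}$, so it is
supported on a nowhere dense closed subset of $X'_m$. Stratify this
subset by smooth varieties. The Gysin isomorphisms and Deligne's
integrality theorem \cite[XXI, \S5]{SGA} show that the eigenvalues are
$q_0^m$ times algebraic integers.

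For $i=n$, we may use crystalline cohomology by \cite{KM}. Its part of
slope less than $1$ is $H^n(X'_m,W\OO)\otimes\mathbb Q$, and
$H^n(X'_m,W\OO)$ is finitely generated modulo torsion
\cite[II.2, II.3]{I}. The $\Gamma$-invariants in this part are
$H^n(X_m,W\OO)\otimes\mathbb Q$. Let $M$ be the summand of
$H^n(X_m,W\OO)$ on which the prime-to-$p$ part of $A(k_m)$ acts through
the characters $\chi'^{p^j}$. It is stable under $F$ and $V$. The
quotient $M/VM$ embeds in $H^n(X,\mathcal U)$, where $\mathcal U$ is the
corresponding summand of the direct image of $\OO_{X_m}$.

The regular representation of a $p$-group over $\mathbb F_p$ is
unipotent. So $\mathcal U$ has a Frobenius stable filtration of length
at most $c$, whose graded pieces are sums of the line bundles $p^jP$.
Here $P$ is the torsion line bundle attached to $\chi'$. Since $\chi$ is
good, $F^e$ kills $H^n$ of each graded piece by Proposition
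\ref{locus}. Hence $F^{ec}M\subseteq VM$, and so
$F^{ec+1}M\subseteq pM$. All slopes are therefore at least $\delta$,
which proves (\ref{slope}).

\vspace{0.3cm}\emph{Step 4.} For $z\in A(k_m)$, let $t_m(z)$ be the
number of $k_m$-points of $a^{-1}(z)$, and put
$$u_m(z)=\sum_I(-1)^{|I|}\,t_m(z+b_I).$$
The Fourier coefficient of $u_m$ at $\chi$ is
$\prod_j(1-\chi(b_j)^{-1})$ times the sum in (\ref{slope}). If $\chi$
is not good, then $\chi(b_j)=1$ for some $j$, and the coefficient is
zero. Fourier inversion gives $v(u_m(z))\geqslant\delta m-O(1)$.

On a dense open subset of $Z$, the integer $u_m(z)$ is the trace of the
Frobenius at $z$ on the virtual representation
$$\vartheta=\sum_{I:\,Z+b_I=Z}(-1)^{|I|}\,
T_{b_I}^*\Ind_{\Pi_X}^\Pi1,$$
where $T_b$ is translation by $b$. There it is bounded, so it is zero
for $m\gg0$. We may assume that $q_0$ was taken so large that the Galois
cover splitting these permutation representations is geometrically
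connected. By the Chebotarev theorem, every conjugacy class is then a
Frobenius class of a $k_m$-point for $m\gg0$. Thus $\vartheta=0$. But
$\rho$ occurs in the term $I=\emptyset$, and by (\ref{move}) in no
other term. This is a contradiction.
\end{proof}

From now on, $a$ is also separable onto $Z$. For an abelian subvariety
$G$, write $Z/G$ for the image of $Z$ in $A/G$. Suppose that $Z+G=Z$.
Let $\Pi_G\subseteq\Pi$ be the normal subgroup fixing the separable
closure of $k(Z/G)$. It is the absolute Galois group of the function
field of the geometric generic fiber of $Z\to Z/G$, which is a copy of
$G$. Let $I_G$ be the kernel of $\Pi_G\to\pi_1(G)$. Since
$\pi_1(G)\to\pi_1(A)$ is injective, $I_G$ is normal in $\Pi$. By purity
of the branch locus,
\begin{equation}\label{inertia}
G\subseteq G_\rho\quad\Longleftrightarrow\quad
\rho\text{ is trivial on }I_G.
\end{equation}

\begin{theorem}\label{log}
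Let $D\geqslant0$ and let $\rho$ be a constituent of $X$. Suppose that,
for each nonzero abelian subvariety $G\subseteq G_\rho$, some regular
function on $X\setminus D$ is transcendental over $k(Z/G)$. Then
$(X,D)$ is not generically nilpotent.
\end{theorem}

\begin{proof}
We use induction on $\dim G_\rho$, starting from Theorem \ref{count}.
Let $G_\rho\neq0$, and let $h$ be a regular function on $X\setminus D$
which is transcendental over $k(Z/G_\rho)$. Let $G_h$ be the largest
abelian subvariety that preserves $Z$ and the coefficients of the
minimal polynomial of $h$ over $k(Z)$. If $Z+G=Z$, then $h$ is algebraic
over $k(Z/G)$ exactly when $G\subseteq G_h$. In particular,
$G_\rho\not\subseteq G_h$.

Consider the cover $y^p-y=ch$ with $c\in k$. If $Z+G=Z$ and
$G\not\subseteq G_h$, then $h$ has a pole on the normalization in $k(X)$
of the generic fiber of $Z\to Z/G$. Write its polar part there as
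$\sum a_jt^{-j}$. If the cover is unramified at this pole, then
$\sum_i(ca_{jp^i})^{1/p^i}=0$ for every $j$ prime to $p$. This holds for
only finitely many $c$. There are only countably many $G$, so we can
choose $c$ such that the cover is ramified at such a pole for all of
them. Let $\pi:X'\to X$ be the normalization in this cover, and let
$\psi$ be a corresponding character of $\Pi_X$ of order $p$.

The irreducible summands $\rho'$ of $\Ind_{\Pi_X}^\Pi\psi$ are
constituents of $X'$, and each contains $\psi$ on restriction to
$\Pi_X$. By the choice of $c$, the character $\psi$ is nontrivial on
$I_G\cap\Pi_X$ for $G\not\subseteq G_h$. So $G_{\rho'}\subseteq G_h$ by
(\ref{inertia}).

We claim that $G_{\rho'}\subseteq G_\rho$ for some $\rho'$. Suppose not.
In a suitable finite quotient of $\Pi$, let $\varepsilon_G$ be the
central idempotent that averages over $I_G$, and put
$\varepsilon=\prod_{\rho'}(1-\varepsilon_{G_{\rho'}})$. By
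(\ref{inertia}), $\varepsilon$ kills $\Ind\psi$ and is the identity on
$\rho$. However, $\varepsilon$ lies in the group algebra of $\Pi_{G_h}$.
Since $y$ is separable algebraic over $k(Z/G_h)$, the character $\psi$
is trivial on $\Pi_{G_h}\cap\Pi_X$. So $\Ind\psi$ and $\Ind1$ have
isomorphic restrictions to the normal subgroup $\Pi_{G_h}$. Hence
$\varepsilon$ kills $\Ind1$, which contains $\rho$. This proves the
claim.

For this $\rho'$, we have $G_{\rho'}\subsetneq G_\rho$, and
$(X',\pi^*D)$ satisfies the hypothesis of the theorem. By induction it
is not generically nilpotent. We conclude by Lemma \ref{pcover}.
\end{proof}

We next find the functions required by Theorem \ref{log}. Suppose that
$Z+G=Z$ or $G=A$. Choose a fibration $f:X\dashrightarrow Y_G$, where
$Y_G$ maps to $Z/G$ and $k(Y_G)$ is the algebraic closure of $k(Z/G)$ in
$k(X)$. Let $H_G$ denote an effective ample divisor on $A/G$ not
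containing $Z/G$, and also its pull-backs (so $H_A=0$). The complement
of $H_G$ in $Z/G$ is affine. Therefore:
\begin{equation}\label{affine}
\begin{gathered}
\text{if $Z+G'=Z$ and $G'\not\subseteq G$, then some regular function}\\
\text{on $X\setminus H_G$ is transcendental over $k(Z/G')$.}
\end{gathered}
\end{equation}
If $Z+G=Z$, then $K_{X/Y_G}$ is represented by the ramification divisor
$R_G\geqslant0$ of the generically \'etale map
$X\dashrightarrow Y_G\times_{A/G}A$. For $G'\subseteq G$, this map
factors through the corresponding map for $G'$, so
$R_{G'}\leqslant R_G$.

\begin{lemma}\label{ramified}
If $K_X$ is big and $G\neq0$ is an abelian subvariety, then
$G\not\subseteq G_\rho$ for some constituent $\rho$.
\end{lemma}

\begin{proof}
Otherwise the normalization of $Z$ in $k(X)$ is \'etale over the smooth
$G$-stable open set $\bigcap Z_\rho$. Its canonical bundle is trivial on
the preimages of the cosets of $G$ in this set. These are complete, so
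they are contracted by all pluri-canonical maps of $X$, a contradiction.
\end{proof}

The determinant in the next proof is borrowed from Viehweg's fiber
product argument \cite{V}.

\begin{proposition}\label{function}
Suppose that $K_X$ is big, $G\neq0$ and $Z+G=Z$. Then some regular
function on $X\setminus R_G$ is transcendental over $k(Z/G)$.
\end{proposition}

\begin{proof}
Replacing $G$ by an abelian subvariety, we may assume that it is simple.
Put $Y=Y_G$. Take $\rho$ as in Lemma \ref{ramified}. No nonzero abelian
subvariety of $G_\rho$ lies in $G$. By (\ref{affine}) and Theorem
\ref{log}, the pair $(X,H_G)$ is not generically nilpotent.

Remove a subset of codimension at least two from $X\setminus R_G$ to get
an open set $U$ which is \'etale over $Y_{\rm reg}\times_{A/G}A$. Then
$U\to Y^\circ=f(U)$ is smooth and $\Omega_{U/Y}$ is trivial. We must
find a regular function on $U$ which is not in $k(Y)$.

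Extend scalars to the perfect closure $k'$ of $k(\hat A)$, and let
$P\in\hat A(k')$ be the generic point. Let $X_\eta$ be the generic fiber
of $f$. It is projective, since $X\to Z/G$ is a morphism. Let $\Omega$
be the perfect closure of $k'(Y)$. For $j\neq0$, put
$$V_j=H^0(X_\eta,K_{X/Y}+jP)\otimes\Omega,\qquad
S_j=\bigcap_eC^e(V_{p^ej})\subseteq V_j.$$
By Remark \ref{cartier}, $S_1\neq0$. The endomorphism $[j]^*$ of $k'$
carries $P$ to $jP$, so all $S_j$ have the same dimension $d$. Hence the
surjection $C:S_p\to S_1$ is bijective.

Let $U^d$ be the $d$-fold fiber product of $U$ over $Y$. For a basis
$s_1,\dots,s_d$ of $S_j$, the determinant
$\Delta_j=\det(s_\alpha(x_\beta))$ is a nonzero twisted relative top
form on $U^d\times_YY^{1/q}$, for $q$ large. It is regular on the
generic fiber. Let $\lambda_j$ be the largest $\mathbb Q$-divisor on
$Y^\circ_{k'}$ whose pull-back is at most $\dv(\Delta_j)$. Then
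$q\lambda_j$ is integral, and the $\mathbb Q$-linear equivalence class
of $\lambda_j$ does not depend on the basis. For suitable bases, the
relative Cartier operator of $U^d$ sends $\Delta_p$ to $\Delta_1$. This
operator is $p^{-1}$-linear, and it preserves regular forms because
$U^d\to Y^\circ$ is smooth. Thus
$$p\lambda_1\geqslant\lambda_p.$$

The class of $\lambda_1$ comes from a $\mathbb Q$-line bundle on
$Y^\circ\times\hat A$, and that of $\lambda_j$ comes from its pull-back
by $1\times[j]$. Up to line bundles from the two factors, a line bundle
on $Y^\circ\times\hat A$ is the pull-back of $\mathcal P$ by a morphism
$Y^\circ\to A$. So $\lambda_j\sim_{\mathbb Q}\lambda+j\mu$ for fixed
$\lambda$ and $\mu$. It follows that
\begin{equation}\label{hasse}
\lambda_1+\lambda_{-1}\sim_{\mathbb Q}2\lambda\sim_{\mathbb Q}
\tfrac{2}{p-1}(p\lambda_1-\lambda_p)\geqslant0.
\end{equation}

The power $\Delta_j^q$ is defined on $U^d$ itself. The relative
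canonical bundle of $U^d$ is trivial, and so is the conormal bundle of
the diagonal $U\subseteq U^d$. So a leading Taylor coefficient of
$\Delta_j^q$ along the diagonal is a nonzero section
$$w_j\in H^0(U_{k'},\,qdjP-qf^*\lambda_j).$$
By (\ref{hasse}), there is a regular function $h$ on $U_{k'}$ whose
divisor on the generic fiber is a positive multiple of the zero divisor
of $w_1w_{-1}$.

This divisor is nonzero. Otherwise $qdP$ would be linearly equivalent on
$X_\eta$ to a combination of components of $R_G$. By specialization, the
class of $qdP'$ on $X_\eta$ would be the same for all general
$P'\in\hat A(k)$. Then all of $\hat A(k)$ would be trivial on $X_\eta$.
Taking norms, it would be trivial on $G$, contradicting the surjectivity
of $\hat A\to\hat G$. Hence $h\notin k'(Y)$. Since
$\OO(U_{k'})=\OO(U)\otimes_kk'$, some element of $\OO(U)$ is not in
$k(Y)$.
\end{proof}

\section{Main Results}

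We can now prove the theorem of the introduction, in a slightly more
general form.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety with $K_X$ big over an
algebraically closed field of characteristic $p>0$. Let $a:X\to A$ be a
morphism to an abelian variety which is generically finite and separable
onto its image. Then $|mK_X+Q|$ induces a birational map for every
$m\geqslant3$ and every $Q\in\hat A$.
\end{theorem}

\begin{proof}
By separability, some $n$-form on $A$ has nonzero pull-back to $X$. So
$|K_X|\neq\emptyset$, and it suffices to treat $m=3$. Let
$L\subseteq k(X)$ be the field generated over $k$ by the ratios of
sections of $3K_X+Q$. Let $\mathcal H\subseteq k(X)$ be the $L$-span of
these sections, so that $\dim_L\mathcal H\leqslant1$. We will show that
$\mathcal H=k(X)$, which gives $L=k(X)$.

\vspace{0.3cm}\emph{Step 1.} We construct a tower of fibrations on an
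\'etale cover of $X$.

By Lemma \ref{ramified}, there are constituents $\rho_1,\dots,\rho_r$
and a chain
$$A=G_0\supsetneq G_1\supsetneq\dots\supsetneq G_r=0,$$
where $G_i$ is the largest abelian subvariety in
$G_{i-1}\cap G_{\rho_i}$. Put $B_i=A/G_i$ and $Z_i=Z/G_i$. By
(\ref{inertia}), the restriction of $\rho_i$ to $\Pi_{G_i}$ is a sum of
characters of $\pi_1(G_i)$. These extend to characters of $\pi_1(A)$ of
finite order. So for one such character $\chi_i$, the representation
$\rho_i\otimes\chi_i$ has nonzero $\Pi_{G_i}$-invariants. It is
irreducible, hence trivial on $\Pi_{G_i}$.

Let $\tilde A\to A$ be an \'etale isogeny trivializing all the $\chi_i$.
Let $\tilde X$ be a component of $X\times_A\tilde A$, and let $\Gamma$
be its Galois group over $X$, which is abelian. Let $E_i$ be the
algebraic closure of $k(Z_i)$ in $k(\tilde X)$. Working downwards, and
normalizing suitable blow-ups of $Z_i$ in $E_i$, we get
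$\Gamma$-equivariant fibrations
$$\tilde X=Y_r\dashrightarrow Y_{r-1}\dashrightarrow\dots
\dashrightarrow Y_0=\operatorname{Spec}k,\qquad k(Y_i)=E_i.$$
The representation $\rho_i\otimes\chi_i$ descends to a constituent
$\bar\rho_i$ of $Y_i\to B_i$, and $G_{\bar\rho_i}=G_{\rho_i}/G_i$.

Define $K_{Y_1}$ by a rational form on $Z_1$. Define the subsequent
$K_{Y_i}$, and $K_X$, by wedging this form successively with invariant
forms on the $B_i$. Then $R_i=K_{\tilde X/Y_i}$ descends to $X$, and we
use the same letter on every intermediate cover. For $i\geqslant1$, it
is the effective divisor $R_{G_i}$ of $\tilde X$.

We prove the following statement by induction on $i$. It is a relative
form of a lower bound for the Frobenius-Seshadri constant of \cite{MS}.

\vspace{0.3cm}\textbf{Claim $(*)_i$:} There is a divisor $D_i$ on $Y_i$
such that, for all large $q$, the $L$-span of
$H^0(Y_i,qK_{Y_i}+D_i)^{1/q}$ in $k(\tilde X)^{1/q}$ contains
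$E_i^{1/q}$.

\vspace{0.3cm}Since $k(\tilde X)/E_i$ is separable, $(*)_i$ implies
$h^0(Y_i,qK_{Y_i}+D_i)\geqslant q^{\dim Y_i}$. In particular, for any
fixed divisor $D$ on $Y_i$, it implies that
\begin{equation}\label{big}
H^0(Y_i,qK_{Y_i}-D)\neq0\quad\text{for all large }q.
\end{equation}

The case $i=0$ is trivial. In Steps 2--5 we assume $(*)_{i-1}$ and prove
$(*)_i$. Put $Y=Y_{i-1}$, $E=E_{i-1}$ and $H=K_Y+H_{G_{i-1}}$. Let
$\Gamma_0\subseteq\Gamma$ be the subgroup acting trivially on $E$, and
put $X_0=\tilde X/\Gamma_0$. Then $k(X_0)=k(X)\otimes_{E^\Gamma}E$. All
spaces $H^0_q$ are taken with respect to the fibrations over $Y$. For
large $q$, the $L$-span $L_q$ of $E^{1/q}$ is finite-dimensional over
$L$ by $(*)_{i-1}$, so it is a field.

\vspace{0.3cm}\emph{Step 2.} We show that, for all large $q$,
\begin{equation}\label{lift}
H^0_q(X_0,3R_{i-1}+Q;3H)\subseteq L_q\cdot\mathcal H.
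\end{equation}

Let $\beta:k(X)\otimes_{E^\Gamma}E^{1/q}\to k(X)$ be $\tau$ followed by
the field trace from $k(X_0)$ to $k(X)$. It is the base change of a
nonzero $E^\Gamma$-linear form on $E^{1/q}$. By (\ref{big}), there is a
nonzero
$$\eta_0\in H^0(Y,(q+1)K_Y-3H-D_{i-1}).$$
Let $w$ lie in the left side of (\ref{lift}). For
$\eta\in H^0(Y,qK_Y+D_{i-1})$, we have
$$w\,(\eta_0\eta)^{1/q}\in H^0_q(X_0,3R_{i-1}+Q;K_Y+2qK_Y).$$
By Lemma \ref{relative}(2), $\tau$ sends this to a section of
$3K_{X_0}+Q$. As $X_0\to X$ is \'etale, $\beta$ sends it to a section of
$3K_X+Q$. Since $\beta$ is $L$-linear, $(*)_{i-1}$ gives
$\beta(w\mu)\in\mathcal H$ for all $\mu\in E^{1/q}$. Take bases $\mu_j$
and $\mu_j^*$ of $E^{1/q}$ over $E^\Gamma$ which are dual for $\beta$.
Then $w=\sum\beta(w\mu_j)\mu_j^*$ lies in $L_q\cdot\mathcal H$.

\vspace{0.3cm}\emph{Step 3.} We show that, for all $q$,
\begin{align}
H^0_q(Y_i,K_{Y_i/Y}+P;H)&\neq0\quad\text{for all }P\in\hat B_i,
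\label{first}\\
H^0_q(X_0,R_{i-1}+R_i+P;H)&\neq0\quad\text{for all }P\in\hat A.
\label{second}
\end{align}

No nonzero abelian subvariety of $G_{\bar\rho_i}$ lies in $G_{i-1}/G_i$.
By (\ref{affine}) and Theorem \ref{log}, the pair $(Y_i,H_{G_{i-1}})$ is
not generically nilpotent. Lemma \ref{relative}(3) gives (\ref{first}).

Now let $G\subseteq G_{\rho_i}$ be a nonzero abelian subvariety. We need
a function on $X$ which is regular outside $R_i+H_{G_{i-1}}$ and
transcendental over $k(Z/G)$. If $G\not\subseteq G_{i-1}$, use
(\ref{affine}). Otherwise $G\subseteq G_i$. Then Proposition
\ref{function} gives a function on $\tilde X$ which is regular outside
$R_G\leqslant R_i$ and transcendental over $k(Z/G)$. One of the
coefficients of its characteristic polynomial over $k(X)$ will do. By
Theorem \ref{log}, the pair $(X,R_i+H_{G_{i-1}})$ is not generically
nilpotent. Pulling back forms shows the same on $X_0$. Lemma
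\ref{relative}(3) gives (\ref{second}).

\vspace{0.3cm}\emph{Step 4.} Fix a large $q$. We show that
$k(Z_i)\subseteq L_q$, and we find elements $s(P)$ of the spaces
(\ref{first}), for general $P$, whose ratios lie in $L_q$.

The spaces (\ref{first}), for general $P$, are the fibers of a coherent
sheaf of positive rank on $\hat B_i$. The abelian group $\Gamma_0$ acts
linearly on this sheaf. Choose a nonzero rational section $s$ which is
an eigenvector for $\Gamma_0$. Let $z$ be the generic point of $Z_i$. We
may view $s$ as a rational section of $\mathcal P_z$ over the field
$k(\tilde X)E^{1/q}$.

Choose an eigenfunction $g\in k(\tilde A)$ for $\ker(\tilde A\to A)$
which has the same character on $\Gamma_0$ as $s$ and is a unit at the
generic point of the image of $\tilde X$. Its divisor is the pull-back
of a torsion divisor $T$ on $A$. For general $P$, \'etale descent gives
$$0\neq s(P)/g\in H^0_q(X_0,R_{i-1}-R_i+T+P;H).$$
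Let $P_1,\dots,P_4$ lie in the open set where this holds, with
$P_1+P_2=P_3+P_4$. By (\ref{second}), there is a nonzero
$$t\in H^0_q(X_0,R_{i-1}+R_i+Q-2T-P_1-P_2;H).$$
Identify the line bundles $P_1+P_2$ and $P_3+P_4$. Then both
$g^{-2}s(P_1)s(P_2)t$ and $g^{-2}s(P_3)s(P_4)t$ lie in
$$H^0_q(X_0,3R_{i-1}-R_i+Q;3H)\subseteq H^0_q(X_0,3R_{i-1}+Q;3H).$$
By (\ref{lift}) and $\dim_L\mathcal H\leqslant1$, their quotient lies in
$L_q$. Proposition \ref{ratio} now gives $k(Z_i)\subseteq L_q$, and
$s(P)/s(P_0)\in L_q$ for general $P$ and $P_0$.

\vspace{0.3cm}\emph{Step 5.} We prove $(*)_i$.

Choose a basis $\kappa_j$ of $E_i$ over $k(Z_i)$, and a divisor $D'$
such that all $\kappa_j\in H^0(Y_i,D')$. Choose an ample divisor
$\Theta$ on $B_i$ whose support does not contain $Z_i$. Let $D_i$ be the
sum of $D'$ and the pull-backs of $\Theta$ and $H+D_{i-1}$. It does not
depend on $q$. By Lemma \ref{relative}(1),
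$$\kappa_j\,\theta\,s(P)^q\,\eta\in H^0(Y_i,qK_{Y_i}+D_i)$$
for general $P$, all $\theta\in H^0(B_i,\Theta-qP)$ and all
$\eta\in H^0(Y,qK_Y+D_{i-1})$.

Consider the $L$-span of the $q$-th roots of these products. Varying
$\eta$ and using $(*)_{i-1}$, we see that it is the $L_q$-span of the
elements $(\kappa_j\theta)^{1/q}s(P)$. By Step 4, it contains the
$k(Z_i)$-span of the elements $(\kappa_j\theta)^{1/q}s(P_0)$. By
Proposition \ref{cgg}, the latter span is $E_i^{1/q}s(P_0)$. This equals
$E_i^{1/q}$, because $s(P_0)$ is a nonzero element of $E_i^{1/q}$. The
induction is complete.

\vspace{0.3cm}\emph{Step 6.} We deduce the theorem from $(*)_r$.

Choose a divisor $\Theta$ on $A$ all of whose twists by $\hat A$ are
base point free. By (\ref{big}), the divisor
$(q+1)K_{\tilde X}-D_r-\Theta$ has a nonzero section for large $q$.
Hence there is a nonzero
$$\eta_0\in H^0(\tilde X,(q+1)K_{\tilde X}-D_r+qQ).$$
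Send $\eta^{1/q}$ to the field trace of $\Tr^e(\eta_0\eta)$ from
$k(\tilde X)$ to $k(X)$. This defines a $k(X)$-linear surjection
$k(\tilde X)^{1/q}\to k(X)$. It maps
$H^0(\tilde X,qK_{\tilde X}+D_r)^{1/q}$ into $H^0(X,3K_X+Q)$. By
$(*)_r$, its whole image lies in $\mathcal H$. Thus $\mathcal H=k(X)$,
and the map defined by $|3K_X+Q|$ is birational.
\end{proof}

\end{document}
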